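\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0.3ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=black]{hyperref}
\newcommand{\defn}[1]{\textcolor{red!55!black}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\tp}{top}
\newcommand{\Build}{\textsc{Build}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf Nonrepetitive Chromatic Number is\\ Not Polynomial in Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
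A vertex-colouring of a graph is nonrepetitive if no path has the same
sequence of colours on its first half as on its second half. K\"undgen and
Pelsmajer [2008] proved that $4^k$ colours suffice for graphs with treewidth
$k$. The best known lower bound has been quadratic, and it has been open
whether polynomially many colours suffice. We show that they do not: some
graphs with treewidth $k$ need $2^{\Omega(\sqrt{k})}$ colours. The proof also
shows that, for each fixed $t$, the number of colours needed to avoid
repetitions on at most $2t$ vertices is $\Theta(k^t)$. In a second result, we
show that $O(k\log\Delta)$ colours suffice for graphs with treewidth $k$ and
maximum degree $\Delta$, improving the $O(k\Delta)$ bound of Bar\'at and Wood
[2008]. This follows from a tree-decomposition of width $O(k)$ in which each
vertex $v$ occupies at most $\deg(v)+1$ bags and $\log_2\deg(v)+O(1)$ levels.
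\end{abstract}

\section{Introduction}

Nonrepetitive graph colouring was introduced by Alon, Grytczuk, Ha{\l}uszczak
and Riordan~\cite{AGHR}, extending Thue's work on square-free
words~\cite{Thue}. Tree-decompositions are central to the subject. For
example, the proofs that planar graphs and all proper minor-closed classes can
be nonrepetitively coloured with a bounded number of colours proceed by
reduction to graphs of bounded treewidth~\cite{DEJWW}. See \cite{Survey} for a
survey.

Let $\phi$ be a vertex-colouring of a graph\footnote{Graphs are simple and
undirected. They are finite, except for the graph $U_k$ in
Sections~\ref{Palettes} and~\ref{Repetitions}.} $G$. A path
$v_1,\dots,v_{2t}$ with $t\geq1$ is \defn{repetitive} if
$\phi(v_i)=\phi(v_{t+i})$ for each $i\in\{1,\dots,t\}$. The colouring is
\defn{nonrepetitive} if no path is repetitive. The \defn{nonrepetitive
chromatic number} $\pi(G)$ is the least number of colours in such a colouring.

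A \defn{tree-decomposition} of $G$ consists of a tree $T$ and \defn{bags}
$B_x\subseteq V(G)$ for $x\in V(T)$, such that:
\begin{itemize}
\item the two ends of each edge of $G$ lie together in some bag, and
\item the nodes whose bags contain any given vertex form a non-empty subtree
of $T$.
\end{itemize}
Its \defn{width} is $\max_x|B_x|-1$, and the \defn{treewidth} of $G$ is the
least possible width. This paper studies how $\pi$ depends on treewidth.

\subsubsection*{Treewidth}

Bar\'at and Varj\'u~\cite{BV} and K\"undgen and Pelsmajer~\cite{KP}
independently showed that $\pi$ is bounded by a function of treewidth. The
best known bound is the following.

\begin{thm}[\cite{KP}]\label{Old}
Every graph $G$ with treewidth $k$ satisfies $\pi(G)\leq4^k$.
\end{thm}

The best lower bound known to us is $\binom{k+2}{2}$. It is due to Albertson,
Chappell, Kierstead, K\"undgen and Ramamurthi~\cite{ACKKR}, and uses only
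repetitive paths on at most four vertices. Whether $\pi$ is bounded by a
polynomial in treewidth is a long-standing open problem; see
\cite{BW,DJKW,Survey}. Polynomial bounds hold in two important special cases.
Graphs with pathwidth $k$ satisfy $\pi\leq2k^2+6k+1$ \cite{DJKW}, and graphs
with treewidth $k$ and maximum degree $\Delta$ satisfy $\pi\in O(k\Delta)$
\cite{BW}. Our main result answers the general question in the negative.

\begin{thm}\label{Main}
For every integer $k\geq1$ there is a graph $G$ with treewidth at most $k$ and
\[\pi(G)>4^{\floor{\sqrt{k}/8}}.\]
\end{thm}

A graph with treewidth at most $k$ has no $K_{k+2}$ minor, and is a subgraph
of a chordal graph with clique number at most $k+1$. Adding edges does not
decrease $\pi$. So Theorem~\ref{Main} implies:

\begin{cor}
There are $K_s$-minor-free graphs, and chordal graphs with clique number at
most $s$, with nonrepetitive chromatic number $2^{\Omega(\sqrt{s})}$.
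\end{cor}

We do not determine whether the exponent in Theorem~\ref{Old} must be linear
in $k$.

\subsubsection*{Length}

Theorem~\ref{Main} follows from a result about repetitions of a prescribed
length. Let $\pi_t(k)$ be the least integer $n$ such that every graph with
treewidth at most $k$ has an $n$-colouring with no repetitive path on at most
$2t$ vertices. So $\pi_1(k)=k+1$, and $\pi_2(k)=\binom{k+2}{2}$ by the result
of Albertson et al.~\cite{ACKKR}. We find the order of magnitude for every
fixed $t$.

\begin{thm}\label{Length}
For all integers $k,t\geq1$,
\[\Big(\frac{k}{16t^2}\Big)^{t}<\pi_t(k)\leq\binom{k+t}{t}.\]
In particular, $\pi_t(k)\in\Theta(k^t)$ for fixed $t$.
\end{thm}

For $k\geq64$, Theorem~\ref{Main} is the case $t=\floor{\sqrt{k}/8}$ of the
lower bound. For $k<64$ a single edge proves it.

The upper bound in Theorem~\ref{Length} is a direct consequence of a bound on
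weak colouring numbers by Grohe, Kreutzer, Rabinovich, Siebertz and
Stavropoulos~\cite{GKRSS}. They showed that their bound is tight, and
D\k{e}bski, Felsner, Micek and Schr\"oder~\cite{DFMS} proved a corresponding
lower bound for centered colourings. As in those constructions, we use a
vertex that reaches many earlier vertices by short paths. The new difficulty
is that two vertices of the same colour are not enough: the colours along the
path between them must occur again, in the right order, immediately next to
that path.

\subsubsection*{Height}

The $O(k\Delta)$ bound of Bar\'at and Wood~\cite{BW} uses tree-partitions,
which are closely related to tree-decompositions where each vertex lies in few
bags~\cite{DO,DKKW}. The number of bags containing a vertex is called its
\defn{spread}. Settling a conjecture of Ding and Oporowski~\cite{DO},
Wood~\cite{Wood} proved that width $14k+13$ and spread $\deg(v)+1$ can be
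achieved simultaneously for any graph with treewidth $k$. Bodlaender,
Groenland, Norin and Rahman~\cite{BGNR} then showed that $3$ is the infimum of
the leading constant in the width when the spread is allowed to be linear in
the degree.

For colouring, what matters is the number of levels that a vertex occupies. In
a tree-decomposition with a rooted tree, let $\tp(v)$ be the node nearest the
root whose bag contains $v$. The \defn{height} of $v$ is the greatest distance
from $\tp(v)$ to a node whose bag contains $v$. (Bienstock~\cite{Bienstock}
considered the similar notion of dilation.) At the cost of a constant factor
in the width, we add logarithmic height to Wood's theorem.

\begin{thm}\label{Height}
Every graph $G$ with treewidth $k$ has a rooted tree-decomposition with width
at most $63k+62$, in which each vertex $v$ has spread at most $\deg_G(v)+1$,
and each non-isolated vertex $v$ has height at most
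$\ceil{\log_2\deg_G(v)}+1$.
\end{thm}

This gives an exponential improvement in the dependence on $\Delta$.

\begin{thm}\label{Degree}
Every graph $G$ with treewidth $k$ and maximum degree $\Delta\geq1$ satisfies
\[\pi(G)\leq252(k+1)(\ceil{\log_2\Delta}+1).\]
\end{thm}

Theorem~\ref{Main} says that the dependence on $\Delta$ cannot be removed from
any bound that is polynomial in $k$. Conversely, Theorem~\ref{Degree} says
that the graphs in Theorem~\ref{Main} must have maximum degree
$2^{2^{\Omega(\sqrt{k})}}$.

Section~\ref{Palettes} shows that any colouring of a universal graph with few
colours has a region in which almost every colour is always available.
Section~\ref{Repetitions} finds a repetitive path in such a region, and proves
Theorem~\ref{Length}. Theorems~\ref{Height} and~\ref{Degree} are proved in
Section~\ref{SmallHeight}, which is independent of the two preceding sections.

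\section{Palettes}\label{Palettes}

Fix an integer $k\geq1$. A \defn{word} is a finite sequence of \defn{letters}
from $\{0,\dots,k\}$. The final letter of a non-empty word $v$ is denoted
$\last(v)$. For a set $H$ of letters, a word $\tau$ \defn{$H$-extends} a word
$\sigma$ if $\tau$ is obtained from $\sigma$ by appending zero or more
letters, none of which is in $H$.

Let $U_k$ be the infinite graph whose vertices are the non-empty words, where
$vw$ is an edge whenever $w\neq v$ and $w$ $\{\last(v)\}$-extends $v$.
Informally, there are $k+1$ slots, and appending a letter replaces the vertex
in that slot by a new vertex adjacent to the vertices in the other slots.

\begin{lem}\label{Universal}
Every finite subgraph of $U_k$ has treewidth at most $k$.
\end{lem}

\begin{proof}
It suffices to consider the subgraph induced by the words of length at most
$d$. Let $T$ be the tree of all words of length at most $d$, where the parent
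of a word is obtained by deleting its final letter. Let $B_\sigma$ be the set
of vertices $v$ such that $\sigma$ $\{\last(v)\}$-extends $v$. The bags
containing $v$ form a subtree rooted at $v$. An edge $vw$ with $w$ longer than
$v$ has both ends in $B_w$. For each letter $a$, the only possible member of
$B_\sigma$ ending in $a$ is the prefix of $\sigma$ that ends at the last
occurrence of $a$. So $|B_\sigma|\leq k+1$.
\end{proof}

Now fix a colouring $\phi$ of $U_k$ with finitely many colours. A
\defn{position} is a pair $p=(\sigma,H)$, where $\sigma$ is a word and $H$ is
a proper subset of $\{0,\dots,k\}$. The letters in $H$ are \defn{frozen}, and
the other $f(p):=k+1-|H|\geq1$ letters are \defn{free}. A vertex $w$ is
\defn{available} at $p$ if $w\neq\sigma$ and $w$ $H$-extends $\sigma$. The
\defn{palette} $P(p)$ is the set of colours of the vertices available at $p$.
It is non-empty.

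A position $(\tau,K)$ \defn{follows} $(\sigma,H)$ if $H\subseteq K$ and $\tau$
$H$-extends $\sigma$. This relation is reflexive and transitive. The next two
properties are immediate from the definitions.
\begin{enumerate}[(P1)]
\item If $q$ follows $p$, then every vertex available at $q$ is available at
$p$. In particular, $P(q)\subseteq P(p)$.
\item If $v$ is a vertex with $\last(v)\in H$, and $\sigma$
$\{\last(v)\}$-extends $v$, then every vertex available at $(\sigma,H)$ is
adjacent to $v$ and has $v$ as a proper prefix.
\end{enumerate}

So freezing a letter keeps a vertex adjacent to all later vertices, but it may
shrink the palette. We look for a position from which the palette can only
shrink slowly. For positive integers $m$ and $t$, a position $p$ is
\defn{$(m,t)$-robust} if:
\begin{itemize}
\item $|P(p)|\leq m^t$ and $f(p)\geq2mt+2$, and
\item $|P(q)|\geq e^{-h/(6mt)}|P(p)|$ for every position $q$ that follows $p$
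with $h:=f(p)-f(q)\leq2mt$.
\end{itemize}

\begin{lem}\label{Robust}
Let $t$ be a positive integer. If $\phi$ uses at most $(\frac{k}{16t^2})^t$
colours, then there is an $(m,t)$-robust position for some integer $m\geq2$.
\end{lem}

\begin{proof}
The ratio $|P(p)|/f(p)^t$ takes finitely many values. Choose a position $p$
minimising it, and let $f:=f(p)$. The position with the empty word and no
frozen letters has ratio at most $(16t^2)^{-t}$. Thus
\[1\leq|P(p)|\leq\Big(\frac{f}{16t^2}\Big)^t.\]
In particular, $f\geq16t^2$. Let $m:=\floor{f/(8t^2)}$. Then $m\geq2$ and
$m\geq f/(16t^2)$, so $|P(p)|\leq m^t$. Also $f\geq8mt^2\geq2mt+2$.

Say $q$ follows $p$ and $h:=f-f(q)\leq2mt$. Then $h/f\leq\frac14$. Since
$1-x\geq e^{-4x/3}$ for $x\in[0,\frac14]$, the choice of $p$ gives
\[\frac{|P(q)|}{|P(p)|}\geq\Big(1-\frac hf\Big)^t
\geq e^{-4ht/(3f)}\geq e^{-h/(6mt)}.\qedhere\]
\end{proof}

\section{Finding a Repetition}\label{Repetitions}

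This section proves Theorem~\ref{Length}. The main step is the following.

\begin{lem}\label{Key}
If there is an $(m,t)$-robust position with $m\geq2$, then $U_k$ has a
repetitive path on $2t$ vertices.
\end{lem}

Here is the idea. We build a complete $m$-ary tree of height $t$ in $U_k$,
from the leaves towards the root, choosing the colours of the internal
vertices at random. For most leaves, the colours on the path to the root can
be found in reverse order on a second path starting at that leaf. There are so
many leaves that the root can then be given the colour of one of them, and the
two paths form a repetition.

The point needing care is that the second path is read in the opposite order
to the one in which the colours are chosen. So the random colours must be
nearly independent. To achieve this, we shrink the palette in advance, before
each subtree is built, so that building the subtree can hardly change it.

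\begin{proof}[Proof of Lemma~\ref{Key}]
Let $p_*=(\sigma_*,H_*)$ be $(m,t)$-robust. Let $W:=P(p_*)$ and
$\lambda:=\frac1{6mt}$. For a position $p$ that follows $p_*$, define
\[h(p):=f(p_*)-f(p)\qquad\text{and}\qquad
\psi(p):=2\lambda h(p)+\ln\frac{|P(p)|}{|W|}.\]
Call $p$ \defn{admissible} if $p$ follows $p_*$ and $h(p)\leq2mt$. Every
admissible position $p$ has at least two free letters and has
$P(p)\subseteq W$. By robustness,
\begin{equation}\label{Large}
|P(p)|\geq e^{-\lambda h(p)}|W|\geq e^{-1/3}|W|
\qquad\text{and}\qquad\psi(p)\geq\lambda h(p).
\end{equation}

\paragraph{The construction.}
We define a randomised procedure $\Build(p,s)$. Its input is an admissible
position $p$ and an integer $s\in\{0,\dots,t\}$ with
\begin{equation}\label{Budget}
\psi(p)\leq2\lambda m(t-s).
\end{equation}
It returns a vertex available at $p$. Choices not described as random are made
by some fixed rule.

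A call with $s=0$ is a \defn{leaf}. It chooses a colour in $P(p)$ that has
been chosen by the fewest earlier leaves, and returns a vertex of that colour
available at $p$. A call with $s\geq1$ does the following.
\begin{enumerate}[(1)]
\item Choose $q_0=(\sigma_0,H_0)$ minimising $\psi$ among the admissible
positions that follow $p$. Call $P(q_0)$ the \defn{reference palette} of this
call.
\item For $i=1,\dots,m$ in turn, let $v_i:=\Build(q_{i-1},s-1)$ and
$H_i:=H_{i-1}\cup\{\last(v_i)\}$. Let $a_i$ be the least letter not in $H_i$,
and let $q_i:=(v_ia_i,H_i)$.
\item Choose a colour uniformly at random from $P(q_m)$, and return a vertex
of that colour available at $q_m$.
\end{enumerate}

We check that this is well-defined. The minimum in step (1) exists, since $p$
is a candidate and $\psi$ takes finitely many values. By \eqref{Large} and
\eqref{Budget},
\[h(q_0)\leq\psi(q_0)/\lambda\leq2m(t-s)\leq2mt-2m.\]
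Since $v_i$ is available at $q_{i-1}$, we have $\last(v_i)\notin H_{i-1}$. So
$q_i$ follows $q_{i-1}$ and $h(q_i)=h(q_0)+i\leq2mt$. Thus $q_i$ is
admissible. By (P1),
\[\psi(q_i)\leq\psi(q_0)+2\lambda i\leq2\lambda m(t-s+1).\]
Hence each recursive call satisfies \eqref{Budget}. The returned vertex is
available at $p$ by (P1).

By (P1) and (P2), every vertex available at $q_m$ is adjacent to $v_i$ and has
$v_ia_i$ as a prefix, for each $i\in\{1,\dots,m\}$. Moreover,
$\psi(q_m)\geq\psi(q_0)$ by the choice of $q_0$. Therefore
\begin{equation}\label{Stable}
P(q_m)\subseteq P(q_0)\qquad\text{and}\qquad
|P(q_m)|\geq e^{-2\lambda m}|P(q_0)|.
\end{equation}

Run $\Build(p_*,t)$, which is allowed since $\psi(p_*)=0$. The calls form a
complete $m$-ary tree with $N:=m^t\geq|W|$ leaves. Let $r$ be the position
$q_m$ of the outermost call. We will use $r$, but not the vertex returned by
that call.

\paragraph{Good leaves.}
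Fix a leaf, and let $x_0$ be the vertex it returns. For
$s\in\{1,\dots,t-1\}$, let $x_s$ and $Q_s$ be the returned vertex and the
reference palette of the enclosing call with parameter $s$. In the enclosing
call with parameter $1$, say $x_0=v_i$. Let $a:=a_i$, and let $b$ be the
greatest letter not in $H_i$. Since $q_i$ has at least two free letters,
$b\neq a$. Also $b\notin H_*\cup\{\last(x_0)\}$.

For any vertex $z$ available at $r$, each term of $x_0,x_1,\dots,x_{t-1},z$
after the first is adjacent to the preceding term and has it as a proper
prefix. So this sequence is a path, and all its vertices except $x_0$ have
prefix $x_0a$.

A \defn{tail} is a possibly empty sequence of vertices $y_1,\dots,y_j$ such
that:
\begin{itemize}
\item $y_1$ is available at $(x_0b,\,H_*\cup\{\last(x_0)\})$, and
\item $y_{\ell+1}$ is available at $(y_\ell,\,H_*\cup\{\last(y_\ell)\})$ for
each $\ell\in\{1,\dots,j-1\}$.
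\end{itemize}
By (P2), $x_0,y_1,\dots,y_j$ is a path, and all its vertices except $x_0$ have
prefix $x_0b$. A sequence of colours is \defn{readable} if it equals
$(\phi(y_1),\dots,\phi(y_j))$ for some tail. The position from which any tail
is continued is admissible, with $h=1$. By \eqref{Large}, its palette has size
at least $e^{-\lambda}|W|\geq(1-\lambda)|W|$. Hence:
\begin{equation}\label{Read}
\parbox{0.8\textwidth}{for each readable sequence, there are at most
$\lambda|W|$ colours in $W$ that give an unreadable sequence when appended to
it.}
\end{equation}
Say the leaf is \defn{good} if $(\phi(x_{t-1}),\dots,\phi(x_1))$ is readable.
(If $t=1$ then this sequence is empty, and every leaf is good.)

We claim that the leaf fails to be good with probability less than $\frac16$.
Condition on the entire run up to the moment that $x_0$ is returned. This
determines $x_0$ and $b$, and thus the set of readable sequences. It also
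determines $Q_1,\dots,Q_{t-1}$, since each enclosing call has already
performed step (1). Let $\Omega:=Q_{t-1}\times\dots\times Q_1$.

First consider a uniformly random element of $\Omega$, revealed from left to
right. By \eqref{Read} and \eqref{Large}, it first becomes unreadable at the
coordinate from $Q_s$ with probability at most
$\lambda|W|/|Q_s|\leq\lambda e^{1/3}$. So $\Omega$ has at most
$t\lambda e^{1/3}|\Omega|$ unreadable elements.

Now consider the colours $\phi(x_1),\dots,\phi(x_{t-1})$, which the procedure
chooses in this order. By \eqref{Stable}, given everything that precedes it,
$\phi(x_s)$ is uniform on a subset of $Q_s$ of size at least
$e^{-2\lambda m}|Q_s|$. So $(\phi(x_{t-1}),\dots,\phi(x_1))$ lies in $\Omega$,
and it takes any given value with probability at most
\[\prod_{s=1}^{t-1}\frac{e^{2\lambda m}}{|Q_s|}\leq\frac{e^{1/3}}{|\Omega|}.\]
Thus the leaf fails to be good with probability at most
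$t\lambda e^{2/3}=\frac{e^{2/3}}{6m}\leq\frac{e^{2/3}}{12}<\frac16$, as
claimed.

\paragraph{Completing the repetition.}
By linearity of expectation, there is a run in which fewer than $N/6$ leaves
are not good. Fix such a run.

Each leaf chooses a least-used colour from a palette of size at least
$e^{-1/3}|W|$. So that colour was chosen by at most $e^{1/3}N/|W|$ earlier
leaves. Since $N\geq|W|$, each colour is chosen by at most $(e^{1/3}+1)N/|W|$
leaves in total. By \eqref{Large},
$|W\setminus P(r)|\leq(1-e^{-1/3})|W|$. Hence the number of leaves whose
colour is not in $P(r)$ is at most
\[(1-e^{-1/3})(e^{1/3}+1)N=(e^{1/3}-e^{-1/3})N<0.7N.\]

Since $\frac16+0.7<1$, some good leaf has its colour in $P(r)$. Define
$x_0,\dots,x_{t-1}$ for this leaf as above. Let $z$ be a vertex available at
$r$ with $\phi(z)=\phi(x_0)$. Let $y_1,\dots,y_{t-1}$ be a tail with
$\phi(y_\ell)=\phi(x_{t-\ell})$ for each $\ell$. Since no word has both $x_0a$
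and $x_0b$ as a prefix,
\[z,\,x_{t-1},\,\dots,\,x_1,\quad x_0,\,y_1,\,\dots,\,y_{t-1}\]
is a path. Its two halves have the same sequence of colours.
\end{proof}

For the upper bound in Theorem~\ref{Length} we use the following result. Given
a linear ordering of $V(G)$, a vertex $u$ is \defn{weakly $t$-reachable} from
$v$ if $u$ is the least vertex on some $uv$-path with at most $t$ edges. In
particular, $v$ is weakly $t$-reachable from itself.

\begin{lem}[\cite{GKRSS}]\label{Weak}
For every graph $G$ with treewidth at most $k$ and every integer $t\geq1$,
there is a linear ordering of $V(G)$ in which at most $\binom{k+t}{t}$
vertices are weakly $t$-reachable from each vertex.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Length}]
Suppose that $n:=\pi_t(k)\leq(\frac{k}{16t^2})^t$. By Lemma~\ref{Universal},
every finite subgraph of $U_k$ has an $n$-colouring with no repetitive path on
$2t$ vertices. By compactness, so does $U_k$. This contradicts
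Lemmas~\ref{Robust} and~\ref{Key}.

For the upper bound, colour $G$ greedily in the ordering from
Lemma~\ref{Weak}, so that each vertex $v$ differs in colour from every other
vertex weakly $t$-reachable from $v$. This uses at most $\binom{k+t}{t}$
colours. In a repetitive path on $2s\leq2t$ vertices, the least vertex $u$ has
the same colour as a vertex $v$ at distance $s$ from $u$ along the path. But
$u$ is weakly $t$-reachable from $v$, which is a contradiction.
\end{proof}

\section{Small Height}\label{SmallHeight}

This section proves Theorems~\ref{Height} and~\ref{Degree}. We need the
following separator lemma.

\begin{lem}[\cite{Wood}]\label{Separator}
Let $G$ be a graph with treewidth at most $k$, with non-negative
vertex-weights of total $w$. For every integer $q\geq0$ there is a set $X$ of
at most $q(k+1)$ vertices such that each component of $G-X$ has weight at most
$\frac{w}{q+1}$.
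\end{lem}

We control spread by Wood's `slick' condition~\cite{Wood}: whenever a vertex
is passed to a child bag, a new neighbour is introduced there. As in
\cite{BGNR}, we also record how long each vertex has been waiting. To control
height, we give weights to the remaining neighbours of a vertex, and double
these weights at each level.

\begin{proof}[Proof of Theorem~\ref{Height}]
We may assume that $G$ is connected, since decompositions of the components
can be joined below an empty root bag. We may also assume that $G$ has an
edge.

A \defn{task} consists of a non-empty set $C\subseteq V(G)$ inducing a
connected subgraph, together with a number $\omega(v)>0$ for each $v\in S$,
where $S$ is the set of vertices outside $C$ with a neighbour in $C$. Its
\defn{cost} is
\[\Phi:=\sum_{v\in S}\big(1+\omega(v)\,|N_G(v)\cap C|\big).\]
Each task creates one node of the tree, and one new task for each child of
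that node. We start with $C=V(G)$, and maintain the invariant
$\Phi\leq28(k+1)$.

Consider a task. Define $Y\subseteq C$ as follows. For each $v\in S$, put one
vertex of $N_G(v)\cap C$ into $Y$ if $\omega(v)<1$, and put all of
$N_G(v)\cap C$ into $Y$ otherwise. Then $|Y|\leq\Phi$. If $S=\varnothing$,
instead let $Y$ consist of any one vertex. In both cases
$1\leq|Y|\leq28(k+1)$.

Let $\omega'(v):=2\omega(v)$ for $v\in S$, and let $\omega'(v):=1/\deg_G(v)$
for $v\in C$. Each vertex $v\in S\cup Y$ now gives weight $1$ to itself, and
weight $\omega'(v)$ to each of its neighbours in $C$. The total weight is at
most $2\Phi+2|Y|\leq112(k+1)$. By Lemma~\ref{Separator} with $q=7$, there is a
set $X$ of at most $7(k+1)$ vertices such that each component of $G-X$ has
weight at most $14(k+1)$. The bag of the new node is
\[B:=S\cup Y\cup(X\cap C),\]
which has size at most $(28+28+7)(k+1)=63(k+1)$.

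For the vertex set $C'$ of each component of $G[C\setminus B]$, create a child
task using the numbers $\omega'$. Its set $S'$ of outside neighbours is
contained in $B$. We now bound its cost. Let $K$ be the component of $G-X$
containing $C'$, and consider $v\in S'$.
\begin{itemize}
\item If $v\in S\cup Y$, then $\omega'(v)|N_G(v)\cap C'|$ is the weight that
$v$ gives to $C'\subseteq V(K)$.
\item If $v\notin X$, then $v\in S\cup Y$ and $v\in V(K)$, so the term $1$ for
$v$ is the weight that $v$ gives to itself in $K$.
\item All remaining terms belong to vertices of $X$. They sum to at most $2$
per vertex, since $\omega'(v)=1/\deg_G(v)$ for $v\in B\setminus(S\cup Y)$.
\end{itemize}
So the cost is at most $14(k+1)+2|X|\leq28(k+1)$. The recursion terminates
since $Y\neq\varnothing$.

Each vertex $v$ is in $B\cap C$ for exactly one task, whose node is $\tp(v)$.
Below that node, $v$ is in the bag of a task exactly when $v$ has a neighbour
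in the set $C$ of that task, in which case $v$ is also in the parent bag.
Hence the bags containing $v$ form a subtree, and $v$ shares a bag with each
of its neighbours. So we have a tree-decomposition with width at most
$63k+62$.

Consider a node $x\neq\tp(v)$ whose bag contains $v$. Then $v\in S$ for the
task at $x$. So $Y$ contains a neighbour $u$ of $v$, and $\tp(u)=x$. Distinct
nodes $x$ give distinct neighbours $u$, so $v$ has spread at most
$\deg_G(v)+1$. If $x$ is at distance $d$ from $\tp(v)$, then
$\omega(v)=2^{d-1}/\deg_G(v)$ at $x$. When $d=\ceil{\log_2\deg_G(v)}+1$ we
have $\omega(v)\geq1$. Then $N_G(v)\cap C\subseteq Y$, and $v$ is in no child
bag of $x$. This proves the bound on the height.
\end{proof}

A \defn{layering} of a graph $G$ is an ordered partition $(V_0,V_1,\dots)$ of
$V(G)$ such that the ends of each edge lie in the same part or in consecutive
parts. It is \defn{shadow-complete} if, for each $i\geq1$ and each component
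of $G[V_i\cup V_{i+1}\cup\cdots]$, the vertices of $V_{i-1}$ with a neighbour
in that component form a clique. The next lemma is due to K\"undgen and
Pelsmajer~\cite{KP}; see also \cite{Survey}.

\begin{lem}[\cite{KP}]\label{Shadow}
If $(V_0,V_1,\dots)$ is a shadow-complete layering of a graph $G$, then
$\pi(G)\leq4\max_i\pi(G[V_i])$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Degree}]
We may assume that $G$ is connected. Take the tree-decomposition
$(B_x:x\in V(T))$ from Theorem~\ref{Height}, in which each vertex has height
at most $h:=\ceil{\log_2\Delta}+1$. Let $G'$ be obtained from $G$ by making
each bag a clique. Let $d(v)$ be the depth of $\tp(v)$ in $T$, and let
\[V_i:=\{v\in V(G):ih\leq d(v)<(i+1)h\}.\]

For each edge $uv$ of $G'$, one of $\tp(u)$ and $\tp(v)$ is an ancestor of (or
equal to) the other, and the bag of the deeper node contains both $u$ and $v$.
So $|d(u)-d(v)|\leq h$, and $(V_0,V_1,\dots)$ is a layering of $G'$. For a
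component $K$ of $G'[V_i\cup V_{i+1}\cup\cdots]$ with $i\geq1$, the nodes
$\tp(v)$ with $v\in V(K)$ all lie in the subtree rooted at a single node $y$
of depth $ih$. Every vertex of $V_{i-1}$ with a neighbour in $K$ is then in
$B_y$. So the layering is shadow-complete.

For each node $x$, give the vertices $v$ with $\tp(v)=x$ distinct labels from
$\{1,\dots,63(k+1)\}$. Colour each $v\in V_i$ by the pair consisting of $d(v)$
and its label. This uses at most $63(k+1)h$ colours on $V_i$. Consider a path
in $G'[V_i]$, and a vertex $v$ on it with $d(v)$ minimum. The bags meeting the
path form a subtree of $T$ rooted at $\tp(v)$. So each vertex $u$ of the path
with $d(u)=d(v)$ has $\tp(u)=\tp(v)$. Thus the colour of $v$ occurs exactly
once on the path, which is therefore not repetitive. By Lemma~\ref{Shadow},
$\pi(G)\leq\pi(G')\leq252(k+1)h$.
\end{proof}

\section{Open Problems}

Three questions remain.
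\begin{enumerate}[(Q1)]
\item Are there graphs with treewidth $k$ and nonrepetitive chromatic number
$2^{\Omega(k)}$? By Theorem~\ref{Length}, repetitions on $O(\sqrt{k})$
vertices can be avoided with $2^{O(\sqrt{k}\log k)}$ colours. So a substantial
improvement to Theorem~\ref{Main} must use longer paths.
\item Is $\pi_t(k)=(1-o(1))\binom{k+t}{t}$ for each fixed $t$ as
$k\to\infty$? Equality with $\binom{k+t}{t}$ holds for $t\in\{1,2\}$.
\item What is the infimum of the real numbers $c$ for which every graph with
treewidth $k$ and maximum degree $\Delta\geq2$ satisfies
$\pi\leq(k+2)^{O(1)}(\log_2\Delta)^c$? Theorem~\ref{Degree} shows that $c=1$
works, and Theorem~\ref{Main} shows that $c=0$ does not.
\end{enumerate}

\end{document}
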